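\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\makeatletter\let\c@equation\c@thm\makeatother
\numberwithin{equation}{section}

\newcommand{\sss}{\subsubsection}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathscr M}
\newcommand{\cP}{\mathscr P}
\newcommand{\cS}{\mathscr S}
\newcommand{\cT}{\mathscr T}
\newcommand{\cV}{\mathscr V}
\newcommand{\bR}{\mathbf R}
\newcommand{\bQ}{\mathbf Q}
\newcommand{\V}{\mathbb V}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fe}{\mathfrak e}
\newcommand{\tW}{\widetilde W}
\newcommand{\Om}{\Omega}
\newcommand{\om}{\omega}
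\newcommand{\ul}{\underline}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\SBim}{SBim}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Vect}{Vect}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\IndCoh}{IndCoh}

\title{Twisted Soergel bimodules and endoscopic loop groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We identify every monodromic affine Hecke category, on all of its blocks, with a category of Soergel bimodules whose associator is twisted by an explicit $3$-cocycle. The reductive group may be wildly ramified, the central extension is arbitrary, and the coefficients may have residue characteristic two. The twist cannot be removed: the untwisted description stated by Dhillon, Li, Yun and Zhu fails, even for the split group $(SL_2\times Sp_4)/\mu_2$.

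As applications, we construct an endoscopic loop group in all cases, show that one cohomology class decides whether the Hecke category is equivalent to a unipotent one, and find the split semisimple groups for which this class always vanishes.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $G$ be a connected reductive group over $K=k(\!(t)\!)$. A central extension of its loop group, together with a character sheaf on an Iwahori subgroup, gives rise to a monoidal category, the monodromic affine Hecke category. In this paper we describe that category combinatorially, and we decide when it is the Hecke category of another group with trivial monodromy.

We first recall what was known. The results are stated in Sections \ref{ss:main} and \ref{ss:apps}.

\subsection{Context and motivation}

\sss{Blocks}
A monodromic Hecke category $\cM_\chi$ is a sum of blocks indexed by a group $\Om_\chi$. The neutral block is governed by a Coxeter group. Every other block is a translate of it by an invertible object, and the associativity constraint of these objects is a $3$-cocycle on $\Om_\chi$. For a connected reductive group over $k$, Lusztig and Yun \cite{LY} trivialized this cocycle by means of a Whittaker model.

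\sss{The affine case}
Dhillon, Li, Yun and Zhu \cite{DLYZ} developed the theory for loop groups. Their main theorem concerns a tamely ramified $G$, a determinantal central extension, and coefficients of characteristic different from two. It asserts a monoidal equivalence
\begin{equation}\label{e:untwisted}
\cM_\chi\simeq \Vect_{\Om_\chi}\ltimes\,\cS^\circ_\chi,
\end{equation}
where $\cS_\chi^\circ$ is built from Soergel bimodules. They also ask for an \emph{endoscopic loop group}, that is, an ind-group whose unipotent Hecke category is all of $\cM_\chi$.

One would like to prove \eqref{e:untwisted} without hypotheses and to construct this group. We show that both goals meet the same obstruction, and that the obstruction can be nonzero under the hypotheses of \cite{DLYZ}. Once it is taken into account, a description holds for every group, every central extension and every characteristic.

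\subsection{Statement of the main result}\label{ss:main}

\sss{}
Let $k$ be algebraically closed. We use the two sheaf theories in which \cite[\S2.3]{DLYZ} has an Artin--Schreier sheaf $\mathrm{AS}$.
\begin{itemize}
\item[(i)] \emph{\'Etale sheaves.} Here $k$ has characteristic $p>0$. The coefficient ring $E$ is an algebraic extension of $\mathbb F_\ell$ or $\mathbb Q_\ell$, or a DVR finite over $\ZZ_\ell$, with $\ell\neq p$. It contains a primitive $p$-th root of unity.
\item[(ii)] \emph{D-modules.} Here $k$ has characteristic zero and $E=k$.
\end{itemize}
Write $\fe$ for the residue field of $E$.

\sss{}
Let $G$ be any connected reductive group over $K$, and let $\cG$ be any central extension of $LG$ by a torus, possibly trivial. Let $I=A\ltimes I^+$ be an Iwahori subgroup of $\cG$, with $A$ a torus, and let $\chi$ be a character sheaf on $A$ with coefficients in $\fe$. We write $\cM_\chi$ for the category of sheaves on $I^+\backslash\cG/I^+$ that are $\chi$-monodromic on both sides. The endomorphisms of its unit form a power series ring $R$ over $E$.

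The extended affine Weyl group is $\tW=W\rtimes\Om$. The stabilizer of $\chi$ in it is $\tW_\chi=W_\chi^\circ\rtimes\Om_\chi$, where $W_\chi^\circ$ is the integral Weyl group.

\sss{}
The twist comes from two group extensions. The first is the stabilizer of an affine pinning,
\begin{equation}\label{e:Mphi}
1\to Z\to M_\phi\to\Om\to1,\qquad Z\subset A(k).
\end{equation}
The second is an extension of $A(k)$ by $R^\times$, formed from the stalks of the universal deformation of $\chi$. Lift a $2$-cocycle for the first extension to the second, and take its coboundary. This gives a cocycle $c\in Z^3(\tW_\chi,R^\times)$. Its reduction $\bar c$ modulo the maximal ideal of $R$ defines a class
\[
o(\chi)\in H^3(\Om_\chi,\fe^\times).
\]
In Section \ref{s:sbim} we define a category $\SBim_\chi^c$ of Soergel bimodules with associator $c$, and its cocompletion $\cS_\chi^c$. The untwisted category $\cS^1_\chi$ is the right side of \eqref{e:untwisted}.

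\begin{thm}\label{t:main}
For all $G$, $\cG$, $\chi$ and $E$ as above, there is an equivalence of $E$-linear monoidal $\infty$-categories
\[
\cM_\chi\simeq\cS_\chi^c
\]
which identifies the cofree tilting sheaves with $\SBim^c_\chi$. If $\fe$ has characteristic zero, one may take $c=\bar c$, so that
\[
\cM_\chi\simeq\Vect_{\Om_\chi}^{\,o(\chi)}\ltimes\,\cS_\chi^\circ .
\]
\end{thm}

For modular coefficients a constant cocycle does not always suffice; see Example \ref{x:NT}.

\sss{Related work}
Neutral blocks were described in various settings in \cite{LY,Go,Li1,Sa1,DLYZ}. Eberhardt and Eteve \cite{EE} treat connected Kac--Moody groups, and Sandvik \cite{Sa2} treats all blocks for connected reductive groups. Apart from \eqref{e:untwisted}, we know of no description of all blocks for a general disconnected loop group.

The group $M_\phi$ was introduced in \cite{DLYZ}. Li \cite{Li2}, motivated by non-neutral blocks, recently studied when \eqref{e:Mphi} splits for split $G$, and found groups for which it does not. His results are the group-theoretic input to Theorem \ref{t:split} below. For Hecke algebras, a nontrivial $2$-cocycle in a depth zero principal series block was found by Adler, Fintzen and Ohara \cite{AFO}.

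\begin{rem}
The proof of \eqref{e:untwisted} in \cite[\S6.2]{DLYZ} uses a monoidal functor $D(\Sigma_1\backslash\Sigma/\Sigma_1)\to\Mod_E$, where $\Sigma_1$ is a finite normal subgroup of a group $\Sigma$. Such a functor need not exist. For $\Sigma=\ZZ/4$, $\Sigma_1=\ZZ/2$ and $E=\overline{\mathbb Q}_\ell$, the simple objects are invertible and have a nontrivial associator. We use only the foundational results of \cite[\S\S2--5]{DLYZ} and one rank one computation, none of which depends on this step.
\end{rem}

\sss{}
Our proof is local, and does not use bundles on $\mathbb P^1$. Each parahoric subgroup has a finite Whittaker model, hence a Soergel functor, as in \cite{BY,BR}. Over the fraction field of $R$, gluing these functors is a problem about the Coxeter group alone, and it is solved by the contractibility of the Davis complex; compare \cite{EW}. A form of Libedinsky's light leaves argument \cite{Lib} then shows that the glued functor is defined over $R$.

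Assembling the affine Hecke category from finite ones is the idea of Tao and Travkin \cite{TT}; see also \cite{LNVY}. We do not need their theorem. Keeping the generic grading as part of a bimodule is due to Abe \cite{Abe}. The uniform tilting objects $\tau_s$ below follow Taylor \cite{Ta}, and our Bott--Samelson bimodules are those proposed for characteristic two in \cite[\S7.2]{DLYZ}.

\subsection{Applications}\label{ss:apps}

\sss{}
Write $\cM_1(\cH)$ for the Hecke category of an ind-group $\cH$ with trivial character sheaf. The following answers the question on endoscopic loop groups.

\begin{thm}\label{t:endo}
There is an explicit ind-group $\cH$ with torus $A$, Weyl group $W_\chi^\circ$ and component group $\Om_\chi$, such that $\cM_\chi$ is monoidally equivalent to $\cM_1(\cH)$ with its associator multiplied by $\bar c$. The following are equivalent.
\begin{enumerate}
\item $o(\chi)=0$.
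\item $\cM_\chi\simeq\cM_1(\cH)$ as $E$-linear monoidal categories.
\item $\cM_\chi\simeq\cM_1(\cH')$ as $E$-linear monoidal categories, for some ind-group $\cH'$.
\item There is an $E$-linear monoidal functor $\cM_\chi\to\Mod_E$.
\end{enumerate}
An equivalence \eqref{e:untwisted} implies these conditions. If $\fe$ has characteristic zero, they imply \eqref{e:untwisted}.
\end{thm}

\sss{}
Now let $G$ be split and semisimple. Call a simple factor $G_i$ of its simply connected cover \emph{special} if it has type $B_{2m}$ or $C_{2m}$. For such a factor, let $\zeta_i\in Z(G)(k)$ be the image of the central element $-1\in\mu_2(k)$.

\begin{thm}\label{t:split}
Let $G$ be split semisimple, let $\cG$ be any central extension of $LG$ by a torus, and let $\fe$ be algebraically closed of characteristic different from two. The following are equivalent.
\begin{enumerate}
\item $o(\chi)=0$ for every $\chi$.
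\item The extension \eqref{e:Mphi} for $LG$ splits.
\item For every $\om\in\pi_1(G)$ of order two, the product of the $\zeta_i$, over the special factors in which $\om$ has a nontrivial component, is a square in $Z(G)(k)$.
\end{enumerate}
If they fail, then $o(\chi)\neq0$ for a quadratic $\chi$ that is trivial on the central torus.
\end{thm}

So for $E=\overline{\mathbb Q}_\ell$, the statement \eqref{e:untwisted} is true for every split almost simple group, and it is false for $(SL_2\times Sp_4)/\mu_2$ when $p\neq2$. For ramified groups the order of $o(\chi)$ is unbounded (Example \ref{x:order}). Example \ref{x:NT} gives a counterexample to \eqref{e:untwisted} that can be checked without Theorem \ref{t:main}.

We do not treat Betti sheaves or mixed characteristic. Nor do we re-examine the applications in \cite[\S9]{DLYZ} for groups that fail condition (3).

\section{Loop groups}

\subsection{The groups}\label{ss:groups}
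We consider two kinds of group ind-schemes $\cG$. The second kind is needed only for endoscopic groups.

\begin{itemize}
\item[(L)] A central extension of $LG$ by a torus $C$.
\item[(KM)] A quotient $(\cG^\circ\rtimes\widehat\Om)/Z_0$, formed as follows. The group $\cG^\circ$ is the ind-group of a Kac--Moody root datum with torus $A$; see \cite{Ma} and \cite[\S9.1]{RW}. The simple roots and coroots need not be linearly independent. The discrete group $\widehat\Om$ acts on the root datum, hence on $\cG^\circ$ by pinned automorphisms. The normal subgroup $Z_0\subset\widehat\Om$ acts trivially, and is equivariantly identified with a subgroup of $A(k)$ killed by the simple roots. The quotient identifies the two copies of $Z_0$. It is a disjoint union of copies of $\cG^\circ$, indexed by $\widehat\Om/Z_0$.
\end{itemize}

In both cases there is an Iwahori (or Borel) subgroup $I=A\ltimes I^+$. Its double cosets are indexed by $\tW=W\rtimes\Om$, where $(W,S)$ is a Coxeter system; for (L) see \cite{PR}. Let $\pi:\tW\to\Om$ be the projection. A reflection $r\in W$ has a positive root $\alpha_r\in X^*(A)$ and coroot $\check\alpha_r\in X_*(A)$.

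A subset $J\subset S$ is of \emph{finite type} if $W_J$ is finite. It then defines a subgroup $P_J\supset I$ with reductive quotient $L_J$. The group $L_J$ has a Borel subgroup $AU_J$, with opposite $AU_J^-$. For $J'\subset J$, we identify $L_{J'}$ with the standard Levi subgroup of $L_J$.

\subsection{Affine pinnings}
Let $M$ be the simultaneous normalizer of $I$ and $A$ in $\cG(k)$, modulo its intersection with $I^+$. It is an extension of $\Om$ by $A(k)$. Each $m\in M$ induces isomorphisms $\Ad(m):L_J\to L_{mJ}$.

A \emph{pinning} $\phi$ is a family of isomorphisms $U_s\cong\mathbb G_a$, for $s\in S$. It determines a pinning of each $L_J$. Fix one; in case (KM), take the standard one. Let $M_\phi\subset M$ be its stabilizer, and put
\[
Z=M_\phi\cap A(k)=\bigcap_{s\in S}\ker\alpha_s .
\]
The group $W$ acts trivially on $Z$, so every root kills $Z$.

\begin{lem}\label{l:surj}
The map $M_\phi\to\Om$ is surjective.
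\end{lem}

\begin{proof}
Case (KM) is clear. In case (L) we may assume $\cG=LG$. The simple roots in each component of the Coxeter diagram satisfy one linear relation. Hence the $A(k)$-orbits of pinnings form a torsor under $(k^\times)^N$, where $N$ is the number of components. The group $\Om$ preserves each component and its relation, so it acts on this torsor through a homomorphism $\lambda:\Om\to(k^\times)^N$. We must show that $\lambda$ is trivial.

The map $\lambda$ factors through the corresponding map for the adjoint group. That group is a product of Weil restrictions of absolutely simple groups, and every finite extension of $K$ is again a Laurent series field over $k$. So we may assume $G$ is adjoint and absolutely simple.

If $G$ is tamely ramified, $\lambda$ is trivial by \cite[\S3.6]{DLYZ}. Otherwise the Galois group acts on the Dynkin diagram through a group of order divisible by $p$. The group $\Om$ is the group of Galois coinvariants of $\pi_1(G)$. Either the diagram group has order $p=2$, and then $|\Om|\le2$; or it contains a triality of $D_4$, and then $\Om=1$. Since $k^\times$ has no $p$-torsion, $\lambda$ is trivial.
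\end{proof}

\subsection{Integral Weyl groups}
In case (L), call a reflection $r$ \emph{integral} for $\chi$ if $\check\alpha_r^*\chi$ is trivial. The integral reflections generate a group $W^\circ_\chi$ of affine transformations of the apartment. Consider its chamber containing the base alcove. Let $S_\chi$ be the set of reflections in the walls of this chamber, and let $\Om_\chi$ be the stabilizer of the chamber in $\tW_\chi$. Then $\tW_\chi=W_\chi^\circ\rtimes\Om_\chi$.

In case (KM) we only consider $\chi=1$, for which $S_\chi=S$ and $\Om_\chi=\Om$.

\section{The monodromic Hecke category}

\subsection{Sheaves on the torus}
Let $\Xi$ be the $\tW$-orbit of $\chi$. It is convenient to treat all of $\Xi$ at once. Let $D_\Xi(A)$ be the category of monodromic sheaves on $A$ with monodromy in $\Xi$; see \cite[\S2.4]{DLYZ}. Its unit for convolution is $\delta=\bigoplus_{\chi'\in\Xi}\delta_{\chi'}$, and
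\[
\bR:=\End(\delta)=\prod_{\chi'\in\Xi}R_{\chi'}
\]
is concentrated in degree zero. The ring $R_{\chi'}$ is a power series ring over $E$. Its maps to Artinian local $E$-algebras classify the character sheaves $\cL$ deforming $\chi'$. Write $R=R_\chi$, and let $1_\chi\in\bR$ be the corresponding idempotent. Let $\bQ$ be the total ring of fractions of $\bR$.

For a reflection $r$, let $\fa_r\subset\bR$ be the ideal of the locus where $\check\alpha_r^*\cL$ is trivial. It is generated by a non-zero-divisor $\epsilon_r$, and $r$ acts trivially on $\bR/\fa_r$.

\subsection{Standard and tilting sheaves}
Let $\cM_\Xi$ be the Hecke category with monodromy in $\Xi$, with convolution $\star$ and unit $\delta$. The ring $\bR$ acts on each object by left and by right monodromy. Unless we say otherwise, we use the left action.

For $w\in\tW$, transport $\delta$ to the stratum of $w$ by a representative of $w$, with the perverse normalization. Let $\Delta_w$ and $\nabla_w$ be its $!$- and $*$-extensions. A \emph{$\Delta$-flag} is a finite filtration with subquotients of the form $\Delta_w$, and similarly for $\nabla$. An object with both kinds of flag is \emph{tilting}. For $m\in M$, let $\Delta_m$ be the translate of $\delta$ by $m$. Then $m\mapsto\Delta_m$ is a monoidal functor, and conjugation by $\Delta_m$ is $\Ad(m)_*$.

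The next two propositions are taken from \cite[\S\S4--5]{DLYZ}. They are stated there for tame $G$ and determinantal extensions. The proofs use only the Bruhat decomposition, the ind-properness of $\cG/I$, and computations in the groups $L_s$. They therefore apply unchanged to the groups of Section \ref{ss:groups}.

\begin{prop}[{\cite[\S\S4.2, 5.1]{DLYZ}}]\label{p:std}
\leavevmode
\begin{enumerate}
\item $\Hom(\Delta_w,\nabla_{w'}[i])$ is $\bR$ if $w=w'$ and $i=0$, and is zero otherwise. On $\Delta_w$ and $\nabla_w$, right monodromy by $f$ is left monodromy by $w(f)$.
\item If lengths add, then $\Delta_w\star\Delta_{w'}\cong\Delta_{ww'}$ and $\nabla_w\star\nabla_{w'}\cong\nabla_{ww'}$. The object $\nabla_{w^{-1}}$ is inverse to $\Delta_w$.
\item For $s\in S$, the cone $C_s$ of $\Delta_s\to\nabla_s$ is isomorphic to the cone of $\epsilon_s:\delta\to\delta$.
\end{enumerate}
\end{prop}

Define $\tau_s$ to be the fibre of $\delta\oplus\nabla_s\to C_s$. By (3) there are triangles
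\begin{equation}\label{e:taus}
\Delta_s\to\tau_s\to\delta,\qquad \delta\to\tau_s\xrightarrow{\,p_s\,}\nabla_s,
\end{equation}
so $\tau_s$ is tilting. A \emph{letter} with label $s$ is a tilting object supported on $P_s$. A \emph{word} is a finite sequence of letters, which we identify with its convolution.

By (2), the duals of a letter are letters. Also by (2), right convolution with a letter preserves both kinds of flag: one uses the $\nabla$-flag or the $\Delta$-flag of the letter according to whether $s$ raises or lowers the length. So words are tilting. By (1), if $X$ has a $\Delta$-flag and $Y$ has a $\nabla$-flag, then $\Hom(X,Y)$ is free over $\bR$ and $\Hom(X,Y[i])=0$ for $i\ne0$.

Let $\cT^\circ$ be the Karoubian monoidal category generated by the letters. Let $\cT$ be the one generated by the letters and the $\Delta_m$.

\begin{prop}[{\cite[\S\S5.2--5.5]{DLYZ}}]\label{p:tilt}
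\leavevmode
\begin{enumerate}
\item $\cT_\chi:=\delta_\chi\star\cT\star\delta_\chi$ is the category of cofree tilting sheaves in $\cM_\chi$. As a Karoubian monoidal category, it is generated by the objects $\delta_\chi\star\Delta_\beta$ for $\beta\in\Om_\chi$, and by one object $\delta_\chi\star\Delta_u\star\tau_s\star\nabla_{u^{-1}}$ for each $r\in S_\chi$. Here $s\in S$, $r=usu^{-1}$, and $\delta_\chi\star\Delta_u\cong\delta_\chi\star\nabla_u$ lies in $\cT$.
\item The inclusion of $\cT$ extends to a fully faithful monoidal functor $K^b\cT\to\cM_\Xi$. It identifies $\cM_\chi$ with the monoidal quotient
\[
\Ind(K^b\cT_\chi)\otimes_{\Mod_R}\IndCoh(\mathfrak f_\chi)
\]
of $\Ind(K^b\cT_\chi)$, where $\mathfrak f_\chi$ is the ind-scheme of deformations of $\chi$.
\end{enumerate}
\end{prop}

\section{Twisted Soergel bimodules}\label{s:sbim}

\subsection{The cocycle}
Let $\widehat A$ be the set of pairs $(a,\xi)$, with $a\in A(k)$ and $\xi$ an isomorphism $\Delta_a\to\delta$. Equivalently, $\xi$ is a compatible choice of a generator of the stalk $\cL_a$, for all deformations $\cL$ of members of $\Xi$. Convolution makes $\widehat A$ a commutative group, and there is a $\tW$-equivariant extension
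\[
1\to\bR^\times\to\widehat A\to A(k)\to1 .
\]
Let $\widehat Z$ be the preimage of $Z$.

\begin{lem}\label{l:cong}
If $\hat y\in\widehat Z$ and $r$ is a reflection, then $r(\hat y)/\hat y\in1+\fa_r$.
\end{lem}

\begin{proof}
Suppose $\check\alpha_r^*\cL$ is trivial. The formula $r(a)=a\,\check\alpha_r(\alpha_r(a))^{-1}$ gives an isomorphism of character sheaves $r^*\cL\cong\cL$. It is the identity on the stalks over $\ker\alpha_r\supset Z$. So $\hat y$ and $r(\hat y)$ give the same generator for every such $\cL$. This says that their ratio is $1$ in $\bR/\fa_r$.
\end{proof}

Using Lemma \ref{l:surj}, choose lifts $m_\om\in M_\phi$ of the elements $\om\in\Om$, with $m_1=1$. Write
\[
m_\om m_{\om'}=z(\om,\om')\,m_{\om\om'},\qquad z(\om,\om')\in Z .
\]
Choose lifts $\hat z(\om,\om')\in\widehat Z$, equal to $1$ when $\om=1$ or $\om'=1$. Regard $z$ and $\hat z$ as $2$-cochains on $\tW$ via $\pi$. Since $z$ is a cocycle, the formula
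\begin{equation}\label{e:c}
c(x,y,u)=\frac{x\bigl(\hat z(y,u)\bigr)\,\hat z(x,yu)}{\hat z(xy,u)\,\hat z(x,y)}
\end{equation}
defines a $3$-cocycle on $\tW$ with values in $\bR^\times$. Its $\chi$-component, restricted to $\tW_\chi$, is the cocycle $c$ of the introduction.

\subsection{The categories}
Let $\cV^c$ be the category of finitely generated projective $\bQ$-modules $V$ with a grading by $\tW$. We let $f\in\bQ$ act on the right of $V_x$ by $x(f)$. The product is $\otimes_\bQ$, and the associator multiplies $V_x\otimes V'_y\otimes V''_u$ on the left by $c(x,y,u)$.

A \emph{lattice} in $V$ is an $\bR$-sub-bimodule which spans $V$ and is finitely generated projective as a left module. It need not be graded. Lattices are multiplied by $\otimes_\bR$. A morphism of lattices is a morphism in $\cV^c$ carrying the first into the second. The basic examples are $\bR_x=\bR$, placed in degree $x$, and
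\[
B_r=\{(f,g)\in\bR_1\oplus\bR_r:\ f\equiv g \bmod\fa_r\}.
\]

\begin{defn}
The category $\SBim_\chi^c$ consists of the lattices obtained from $1_\chi B_r$ ($r\in S_\chi$) and $1_\chi\bR_\beta$ ($\beta\in\Om_\chi$) by products, sums and summands. We put
\[
\cS^c_\chi=\Ind(K^b\SBim^c_\chi)\otimes_{\Mod_R}\IndCoh(\mathfrak f_\chi).
\]
\end{defn}

\begin{lem}
The associator of $\cV^c$ preserves these lattices, so $\SBim_\chi^c$ is a monoidal category.
\end{lem}

\begin{proof}
We have $\bR_\beta\otimes B_r\cong B_{\beta r\beta^{-1}}\otimes\bR_\beta$. So it suffices to treat three lattices of the form $1_\chi B_{r_1}\otimes\dots\otimes B_{r_n}\otimes\bR_\beta$, with last factors indexed by $\beta,\beta',\beta''$. Put $\hat y=\beta(\hat z(\beta',\beta''))$. For $w,w',w''\in W^\circ_\chi$,
\[
c(w\beta,w'\beta',w''\beta'')=\frac{w(\hat y)}{\hat y}\cdot c(\beta,\beta',\beta'').
\]
The last factor is a fixed unit. Multiplication by $w(\hat y)/\hat y$ in degree $w\beta$ is the tensor product of the operators $(1,r_i(\hat y)/\hat y)$ on the $B_{r_i}$. These preserve $B_{r_i}$ by Lemma \ref{l:cong}.
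\end{proof}

The lattices with degrees in $W_\chi^\circ$ form a subcategory on which $c$ is trivial. It gives the category $\cS_\chi^\circ$, and $\cS^1_\chi=\Vect_{\Om_\chi}\ltimes\,\cS^\circ_\chi$. Under the hypotheses of \cite{DLYZ}, this is the category defined there. Indeed, $1_\chi B_r\cong R\otimes_{R^r}R$ when $\operatorname{char}\fe\ne2$, and bimodule maps respect the grading when $W_\chi^\circ$ acts faithfully on $A$.

\subsection{The obstruction class}
Let $A_\chi$ be the group of pairs consisting of $a\in A(k)$ and a generator of the stalk $\chi_a$. Let $Z_\chi$ be the preimage of $Z$ in it. Then $\hat z$ reduces to a cochain $\bar z$ with values in $Z_\chi$, and $\bar c$ is its coboundary.

By Lemma \ref{l:cong}, $W_\chi^\circ$ acts trivially on $Z_\chi$. Hence $\bar c$ is inflated from $\Om_\chi$, and we define $o(\chi)\in H^3(\Om_\chi,\fe^\times)$ to be its class. In other words, $o(\chi)$ is the image of $\pi^*[M_\phi]\in H^2(\Om_\chi,Z)$ under the connecting map of
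\[
1\to\fe^\times\to Z_\chi\to Z\to1 .
\]

View $\fe^\times$ inside $E^\times$ by the Teichm\"uller lift. Tensoring with the lift of $\chi$ gives a $\tW_\chi$-equivariant isomorphism $R_1\cong R$, where $R_1$ is the ring attached to the trivial character sheaf. It matches the ideals $\fa_r$ for integral $r$. Let $\widehat A_1$ be the group $\widehat A$ for the orbit $\{1\}$. Taking tensor products of stalks, we can write the $\chi$-component of $\hat z$ as $\bar z\cdot\hat z^{\mathrm{un}}$, where $\hat z^{\mathrm{un}}$ is a lift of $z$ to $\widehat A_1$ with trivial reduction. Therefore
\begin{equation}\label{e:factor}
c=\bar c\cdot c^{\mathrm{un}}\quad\text{on }\tW_\chi,
\end{equation}
where $c^{\mathrm{un}}$ is the coboundary of $\hat z^{\mathrm{un}}$.

\begin{lem}\label{l:char0}
If $\fe$ has characteristic zero, one can choose $\hat z$ so that $c^{\mathrm{un}}=1$.
\end{lem}

\begin{proof}
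It suffices to find an equivariant homomorphic section of $\widehat A_1\to A(k)$ with trivial reduction. For D-modules, a deformation of the trivial character sheaf is $(\mathcal O,d+\nu)$ with $\nu$ an invariant form. The basis vector $1$ gives the section.

For \'etale sheaves, put $\tilde k=\varprojlim_{x\mapsto x^\ell}k^\times$, an extension of $k^\times$ by $\ZZ_\ell(1)$. An element of $X_*(A)\otimes\tilde k$ is a pro-$\ell$ path in $A$ starting at $1$. Parallel transport gives an equivariant homomorphism $X_*(A)\otimes\tilde k\to\widehat A_1$. It sends $X_*(A)\otimes\ZZ_\ell(1)$ into the principal units of $R_1$, which are uniquely divisible. So it extends equivariantly to $X_*(A)\otimes k'$, where $k'$ is the pushout of $\tilde k$ along $\ZZ_\ell(1)\to\mathbb Q_\ell(1)$. Since $\mathbb Q_\ell(1)$ is divisible, $k'\to k^\times$ has a section.
\end{proof}

\section{The Soergel functor}

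In this section we attach a lattice to each object of $\cT$. We do this first for parahoric subgroups, then over $\bQ$, and finally over $\bR$.

\subsection{Finite Whittaker models}
Let $J$ be of finite type, and let $\cM_J\subset\cM_\Xi$ be the subcategory supported on $P_J$. It is the monodromic Hecke category of $L_J$. The pinning gives a nondegenerate character $\psi_J:U_J^-\to\mathbb G_a$. Let $\mathscr W_J$ be the category of sheaves on $L_J/U_J$ that are $(U_J^-,\psi_J^*\mathrm{AS})$-equivariant and have right monodromy in $\Xi$. It is a right $\cM_J$-module.

The character $\psi_J$ is nontrivial on the stabilizer of every point outside the open cell. So $!$-restriction to $A$ is an equivalence $\mathscr W_J\simeq D_\Xi(A)$. We obtain a right action of $\cM_J$ on $D_\Xi(A)$, written with a dot, and an exact functor to complexes
\[
\V_J(X)=\operatorname{RHom}(\delta,\delta\cdot X).
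\]
For $J'\subset J$, the $!$-restriction $\mathscr W_J\to\mathscr W_{J'}$ is $\cM_{J'}$-linear by base change. So $\V_J$ restricts to $\V_{J'}$, transitively in $J$.

For $s\in S$ we have $\delta\cdot\nabla_s\cong\delta$. This is the rank one computation of \cite[\S\S4.2, 7.1]{DLYZ}; it expresses that the Gauss sum $H^*(\mathbb G_m,\cL\otimes\mathrm{AS})$ is free of rank one. By Proposition \ref{p:std}, it follows that
\[
\V_J(\Delta_w)\cong\V_J(\nabla_w)\cong\bR_w\qquad(w\in W_J).
\]
If $X$ has a flag of either kind, then $\delta\cdot X$ is a finite sum of copies of $\delta$, and $\V_J(X)$ is a bimodule that is finite free on each side. On such objects, $\V_J$ is monoidal via $f\otimes g\mapsto(f\cdot\mathrm{id})\circ g$.

For $m\in M_\phi$, the map $\Ad(m)$ preserves pinnings. Transport of structure gives monoidal, $\pi(m)$-semilinear isomorphisms
\begin{equation}\label{e:transport}
\V_J(X)\xrightarrow{\ \sim\ }\V_{mJ}(\Ad(m)_*X).
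\end{equation}
They are compatible with shrinking $J$ and with products in $M_\phi$. For $m\in Z$ they are the identity, since $Z$ is central in $L_J$.

\begin{lem}\label{l:Bs}
For a suitable identification $\V_s(\nabla_s)\cong\bR_s$, the map $\tau_s\to\delta\oplus\nabla_s$ identifies $\V_s(\tau_s)$ with $B_s$.
\end{lem}

\begin{proof}
We have $\V_s(C_s)=\bR/\fa_s$, and $\V_s(\tau_s)$ is the kernel of $\bR\oplus\V_s(\nabla_s)\to\bR/\fa_s$. The first summand maps by the projection. The second maps onto $\bR/\fa_s$, because $\V_s(\Delta_s)$ lies in degree zero. So a generator of $\V_s(\nabla_s)$ maps to a unit. Units lift to $\bR$, which is a product of local rings. We may therefore rescale the generator so that it maps to $-1$.
\end{proof}

\subsection{Gluing over the ring of fractions}
Consider the thick subcategory of $\cM_\Xi$ generated by the $\Delta_w$, and tensor its Hom spaces with $\bQ$. By Proposition \ref{p:std}(1), right monodromy by a non-zero-divisor also becomes invertible. Hence convolution passes to this localization.

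By Proposition \ref{p:std}(2) and (3), we have $\Delta_w\cong\nabla_w$ in the localization. So these objects are mutually orthogonal, have endomorphism ring $\bQ$ and no self-extensions, and multiply according to $\tW$. Let $\cP$ be the monoidal category of summands of their finite sums, and let $\cP_J$ be its part supported on $W_J$. All flags split in $\cP$, and we get a faithful monoidal functor $\cT\to\cP$.

\begin{lem}\label{l:davis}
Let $\rho_J:W_J\to\cP$ be monoidal functors, for $J$ of finite type, compatible under restriction. Then they extend to a monoidal functor $\rho:W\to\cP$, up to compatible isomorphisms. If $\rho'$ is a second monoidal functor, then any compatible family of monoidal isomorphisms $\rho|_{W_J}\cong\rho'|_{W_J}$ extends uniquely to $W$.
\end{lem}

\begin{proof}
Monoidal functors from a group $\Gamma$ to $\cP$ are pointed maps $B\Gamma\to B\cP^\times$, where $\cP^\times$ is the $2$-group of invertible objects. The homotopy fibre of $\operatorname{hocolim}_JBW_J\to BW$ is the nerve of the poset of cosets $wW_J$. This is the Davis complex, which is contractible \cite[Theorem 8.2.13]{Da}. So the map is a homotopy equivalence. The poset of subsets $J$ has a least element, so this is also the homotopy colimit of pointed spaces. Now take pointed maps to $B\cP^\times$.
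\end{proof}

\begin{prop}\label{p:rho}
There is a monoidal functor $\rho:W\rtimes M_\phi\to\cP$ with the following properties.
\begin{enumerate}
\item $\rho(w)\cong\nabla_w$ for $w\in W$, and $\rho$ is the functor $m\mapsto\Delta_m$ on $M_\phi$.
\item For $w\in W_J$, the module $\bQ\otimes\V_J(\rho(w))$ has a generator $1_w$, independent of $J$. The structure maps of $\rho$ send $1_w\otimes1_{w'}$ to $1_{ww'}$. They identify $\Ad(m)_*\rho(w)$ with $\rho(mwm^{-1})$ so that \eqref{e:transport} sends $1_w$ to $1_{mwm^{-1}}$.
\item Let $g\in W\rtimes M_\phi$ and $\hat y=(y,\xi)\in\widehat Z$, and write $g(\hat y)=(g(y),\xi')$. Then the structure isomorphism $\rho(g)\star\Delta_y\cong\Delta_{g(y)}\star\rho(g)$ carries $\mathrm{id}\star\xi$ to $\xi'\star\mathrm{id}$.
\end{enumerate}
\end{prop}

\begin{proof}
\emph{Step 1.} For $w\in W_J$, a \emph{normalized object} over $w$ is an object $X\in\cP_J$ isomorphic to $\nabla_w$, together with a generator of $\bQ\otimes\V_J(X)$. This notion does not depend on $J$. Any two normalized objects over $w$ are uniquely isomorphic, and the convolution of normalized objects in $\cP_J$ is normalized.

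Choose a normalized object over each element of $\bigcup_JW_J$, taking $\delta$ over $1$. By uniqueness, these choices define compatible monoidal functors $\rho_J$. Lemma \ref{l:davis} glues them to a functor $\rho$ on $W$.

\emph{Step 2.} Let $m\in M_\phi$. By \eqref{e:transport}, the object $\Delta_m\star\rho(w)\star\Delta_m^{-1}$ is normalized over $mwm^{-1}$ when $w\in W_J$. So we get isomorphisms
\[
\gamma_m(w):\Delta_m\star\rho(w)\star\Delta_m^{-1}\to\rho(mwm^{-1}).
\]
By uniqueness they are monoidal on each $W_J$. By Lemma \ref{l:davis} they extend to a monoidal isomorphism of functors on $W$.

We have $\gamma_{mm'}=\gamma_m\circ\Ad(m)_*\gamma_{m'}$. Indeed, both sides are monoidal, and they agree on simple reflections by uniqueness. These data make $wm\mapsto\rho(w)\star\Delta_m$ a monoidal functor satisfying (1) and (2).

\emph{Step 3.} It suffices to check (3) for $g\in M_\phi$ and for $g\in S$. For $g\in M_\phi$, it holds because conjugation by $\Delta_g$ is $\Ad(g)_*$.

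Let $g=s$. Since \eqref{e:transport} is the identity for $y\in Z$, the isomorphism $\nabla_s\star\Delta_y\cong\Delta_y\star\nabla_s$ comes from the equality of left and right translation by $y$ on $L_s$. We may compute on the open cell. Identify sheaves there with sheaves on $A$ via $a\mapsto a\dot s$. Then right convolution with a sheaf $\mathcal F$ on $A$ becomes convolution with $s_*\mathcal F$. Our isomorphism becomes the tautological one, $s_*\Delta_y=\Delta_{s(y)}=\Delta_y$. It carries $\xi$ to $s_*\xi$, which is $\xi'$ by definition.
\end{proof}

\subsection{The appearance of the cocycle}
For $x=w\om\in\tW$, put $D_x=\rho(wm_\om)$. Since $Z$ commutes with $W$, we have isomorphisms
\[
\mu_{x,y}:D_x\star D_y\xrightarrow{\ \rho\ }\Delta_{z(x,y)}\star D_{xy}\xrightarrow{\ \hat z(x,y)\ }D_{xy}.
\]
For $X\in\cP$ define
\[
F(X)=\bigoplus_{x\in\tW}\Hom_{\cP}(D_x,X).
\]

\begin{prop}\label{p:F}
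The maps $f\otimes g\mapsto(f\star g)\circ\mu_{x,y}^{-1}$ make $F:\cP\to\cV^c$ a monoidal equivalence. Its restriction to $\cP_J$ is monoidally isomorphic to $\bQ\otimes\V_J$.
\end{prop}

\begin{proof}
Clearly $F$ is an equivalence, and the displayed maps are isomorphisms. Consider the two maps
\[
\mu_{x,yu}\circ(\mathrm{id}\star\mu_{y,u})\qquad\text{and}\qquad\mu_{xy,u}\circ(\mu_{x,y}\star\mathrm{id}).
\]
Both begin with the structure isomorphism $D_x\star D_y\star D_u\cong\Delta_{z'}\star D_{xyu}$ of $\rho$, where $z'=z(x,y)z(xy,u)$. By Proposition \ref{p:rho}(3), the first then trivializes $\Delta_{z'}$ by $x(\hat z(y,u))\,\hat z(x,yu)$. The second trivializes it by $\hat z(x,y)\,\hat z(xy,u)$. So the first map is $c(x,y,u)$ times the second. This is the required compatibility with associators.

On $\cP_J$, the isomorphism sends $f\in\Hom(D_w,X)$ to $\V_J(f)(1_w)$. It is monoidal by Proposition \ref{p:rho}(2).
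\end{proof}

\subsection{Integrality}
Let $T=T_1\star\dots\star T_n$ be a word with labels $s_1,\dots,s_n$. Proposition \ref{p:F} gives a lattice
\[
\V(T):=\V_{s_1}(T_1)\otimes_\bR\dots\otimes_\bR\V_{s_n}(T_n)\subset F(T).
\]
Call a morphism of words \emph{integral} if it preserves these lattices. Integral morphisms are closed under sums, composition and convolution. If all labels of two words lie in one subset $J$ of finite type, then every morphism between them is integral, because the lattices are given by the functor $\V_J$.

\begin{prop}\label{p:integral}
Every morphism in $\cT^\circ$ between two words is integral.
\end{prop}

\begin{proof}
\emph{Step 1.} Let $\ul w=(s_1,\dots,s_n)$ be a reduced expression for $w\in W$. Convolving the maps $p_{s_i}$ of \eqref{e:taus} gives
\[
p_{\ul w}:\tau_{\ul w}:=\tau_{s_1}\star\dots\star\tau_{s_n}\longrightarrow\nabla_{s_1}\star\dots\star\nabla_{s_n}\cong\nabla_w .
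\]
By induction on $n$, its fibre has a $\nabla$-flag. So every map from a tilting object to $\nabla_w$ lifts along $p_{\ul w}$. We will prove the following for every word $X$ and every $\ul w$.
\begin{itemize}
\item[$(*)$] Every morphism $X\to\nabla_w$ has the form $p_{\ul w}\circ f$ with $f$ integral.
\end{itemize}

For given $X$ and $w$, this statement does not depend on $\ul w$. Indeed, let $\ul v$ and $\ul v'$ be the two sides of a braid relation. The map $\tau_{\ul v}\to\nabla_v$ lifts to $\tau_{\ul v'}$. The lift is integral, since its labels lie in a subset of finite type. Convolving it with identity maps transfers $(*)$ across a braid move, and any two reduced expressions are connected by braid moves.

\emph{Step 2.} We use induction on the number of letters in $X$. For the empty word, $(*)$ follows from Proposition \ref{p:std}(1). Assume $(*)$ for $X$, and let $T$ be a letter with label $s$. Fix $w$, let $x$ be the shorter of $w$ and $ws$, and fix a reduced expression $\ul x$. For $j=0,1$ write $q_j:\tau_j\to N_j$ for $\mathrm{id}_\delta$ and $p_s$ respectively.

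Let $Y$ be supported on $P_s$ and have a $\nabla$-flag. We claim that every map $X\to\nabla_x\star Y$ is a finite sum
\begin{equation}\label{e:sum}
\sum_i(p_{\ul x}\star h_i)\circ f_i,\qquad f_i:X\to\tau_{\ul x}\star\tau_{j_i}\ \text{integral},\quad h_i:\tau_{j_i}\to Y .
\end{equation}
Use induction on the length of the flag, with last step $Y'\to Y\to N_j$. By $(*)$, the composite $X\to\nabla_x\star N_j$ equals $(p_{\ul x}\star q_j)\circ f$ with $f$ integral. Lift $q_j$ to $h:\tau_j\to Y$. After subtracting $(p_{\ul x}\star h)\circ f$, our map factors through $\nabla_x\star Y'$. This proves the claim.

\emph{Step 3.} Write $\nabla_w=\nabla_x\star N_j$, and let $g:X\star T\to\nabla_w$ be a morphism. Its adjoint is a map $X\to\nabla_x\star Y$ with $Y=N_j\star T^\vee$. Write the adjoint in the form \eqref{e:sum}. Then
\[
g=\sum_i(p_{\ul x}\star h_i')\circ(f_i\star\mathrm{id}_T),
\]
where $h_i':\tau_{j_i}\star T\to N_j$ is adjoint to $h_i$. Lift $h'_i$ along $q_j$ to a map $h_i'':\tau_{j_i}\star T\to\tau_j$. It is integral, because only the label $s$ occurs. Hence $g=(p_{\ul x}\star q_j)\circ f$, where
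\[
f=\sum_i(\mathrm{id}\star h_i'')\circ(f_i\star\mathrm{id}_T)
\]
is integral. This proves $(*)$ for $X\star T$.

\emph{Step 4.} The case $w=1$ of $(*)$ says that every map from a word to $\delta$ is integral. The duality maps of a letter are integral, since they involve one label. Moving the letters of the target to the source one at a time, we conclude that every morphism of words is integral.
\end{proof}

So $\V$ is a monoidal functor from $\cT^\circ$ to lattices. Each object of $\cT$ is a sum of objects $T\star D_\om$, with $T\in\cT^\circ$ and $\om\in\Om$, and $D_\om$ is invertible. We extend $\V$ to a functor on $\cT$ by
\[
\V(T\star D_\om)=\V(T)\otimes\bR_\om\subset F(T\star D_\om),
\]
where $\bR_\om\subset F(D_\om)$ is generated by the identity map.

\begin{prop}\label{p:mult}
For $X,Y\in\cT$, the isomorphism $F(X)\otimes F(Y)\to F(X\star Y)$ carries $\V(X)\otimes\V(Y)$ onto $\V(X\star Y)$.
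\end{prop}

\begin{proof}
We may assume $X=T\star D_\om$ and $Y=T'\star D_{\om'}$, for words $T$ and $T'$. Let $T''$ be the word $\Ad(m_\om)_*T'$, and put $z=z(\om,\om')$. In $\cT$ we have an isomorphism
\[
\nu:X\star Y\cong T\star T''\star\Delta_z\star D_{\om\om'}\cong\Delta_z\star T\star T''\star D_{\om\om'}\cong T\star T''\star D_{\om\om'}.
\]
The first two steps move $\Delta_{m_\om}$ and $\Delta_z$ past one letter at a time. The last step is $\hat z(\om,\om')$.

The isomorphisms that move these objects past a letter with label $s$ are natural on $\cP_s$. By the construction of $\rho$, the maps $\mu_{x,y}$ are assembled from the same isomorphisms, applied to the objects $\rho(s)$, followed by the same trivialization of $\Delta_z$. Hence the composite
\[
F(X)\otimes F(Y)\to F(X\star Y)\xrightarrow{F(\nu)}F(T\star T''\star D_{\om\om'})
\]
is the identity on the factors coming from the letters of $T$, and is \eqref{e:transport} on the factors coming from the letters of $T'$. So it carries $\V(X)\otimes\V(Y)$ onto $\V(T)\otimes\V(T'')\otimes\bR_{\om\om'}$. Since $\nu$ is an isomorphism in $\cT$, it identifies this lattice with $\V(X\star Y)$.
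\end{proof}

\section{Equivalence with twisted Soergel bimodules}

\subsection{Full faithfulness}

\begin{prop}\label{p:ff}
The functor $\V$ from $\cT$ to lattices is fully faithful.
\end{prop}

\begin{proof}
It is faithful because $\cT\to\cP$ is.

\emph{Step 1.} Extend $\V$ termwise to $K^b\cT^\circ$, which we view inside $\cM_\Xi$ by Proposition \ref{p:tilt}(2). The object $\nabla_s$ is the complex $[\delta\to\tau_s]$, and $\V$ sends it to a resolution of $\bR_s$. All modules involved are projective on the left. Taking products, we see that $\V(\nabla_w)$ is a resolution of $\bR_w$ for every $w\in W$. Therefore, if $Y$ has a $\nabla$-flag with terms indexed by $W$, then $\V(Y)$ has cohomology only in degree zero, and this cohomology is free.

\emph{Step 2.} Let $T$ be a word, and let $i$ be the inclusion of the closed stratum of $1\in W$. Then $i_*i^!T\cong\delta^{\oplus n}$, so $\Hom(\delta,T)=\bR^n$. The cone of $i_*i^!T\to T$ has a $\nabla$-flag. By Step 1, the map $\Hom(\delta,T)\to\V(T)$ is injective with free cokernel. Its image spans the degree $1$ part $F(T)_1$ over $\bQ$. Hence
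\[
\Hom(\delta,T)=\V(T)\cap F(T)_1=\Hom(\bR_1,\V(T)).
\]
For $\om\ne1$, the object $F(T\star D_\om)$ vanishes in degree $1$. So $\V$ is full on maps from $\delta$ to any object of $\cT$.

\emph{Step 3.} A morphism $\V(X)\to\V(Y)$ has the form $F(g)$, for a morphism $g$ in $\cP$. The dual $X^\vee$ lies in $\cT$. By Proposition \ref{p:mult}, the adjoint
\[
(g\star\mathrm{id})\circ\mathrm{coev}:\delta\to Y\star X^\vee
\]
preserves lattices. By Step 2 it is a morphism in $\cT$, and hence so is $g$.
\end{proof}

\subsection{Proof of Theorem \ref{t:main}}
The argument applies in case (L), and also in case (KM) with $\chi=1$.

By Propositions \ref{p:F}, \ref{p:mult} and \ref{p:ff}, the functor $\V$ is monoidal for the associator $c$, fully faithful, and linear for both actions of $\bR$. We compute it on the generators of $\cT_\chi$ listed in Proposition \ref{p:tilt}(1).

If $\delta_\chi\star\Delta_u$ lies in $\cT$, its lattice is a rank one projective module over the local ring $R$, placed in degree $u$. So it is isomorphic to $1_\chi\bR_u$. In particular, $\delta_\chi\star\Delta_\beta$ goes to $1_\chi\bR_\beta$. By Lemma \ref{l:Bs}, the generator attached to $r=usu^{-1}$ goes to
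\[
1_\chi\bR_u\otimes B_s\otimes\bR_{u^{-1}}\cong1_\chi B_r,
\]
because $u(\fa_s)=\fa_r$.

Thus $\V$ restricts to an $R$-linear monoidal equivalence $\cT_\chi\simeq\SBim_\chi^c$. Proposition \ref{p:tilt}(2) turns it into an equivalence $\cM_\chi\simeq\cS^c_\chi$. The last assertion of the theorem follows from \eqref{e:factor} and Lemma \ref{l:char0}. \qed

\section{Endoscopic loop groups}

\subsection{Construction}
Let $\cG$ be of type (L). The roots $\alpha_r$, for $r\in S_\chi$, are normal to the walls of a chamber of the affine reflection group $W_\chi^\circ$. By \cite[Ch.~V, \S3]{Bo}, the set $S_\chi$ is finite, and $(\langle\alpha_r,\check\alpha_{r'}\rangle)_{r,r'\in S_\chi}$ is a generalized Cartan matrix with Weyl group $W_\chi^\circ$. Its components are of finite or affine type. So
\[
\bigl(X^*(A),\ X_*(A),\ \{\alpha_r\}_{r\in S_\chi},\ \{\check\alpha_r\}_{r\in S_\chi}\bigr)
\]
is a Kac--Moody root datum, on which $\Om_\chi$ acts. Let $\cH^\circ$ be its ind-group.

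The fibre product $\widehat\Om_\chi=\Om_\chi\times_\Om M_\phi$ is an extension of $\Om_\chi$ by $Z$. The inclusion $Z\subset A(k)$ is equivariant for it, because $W$ acts trivially on $Z$. Every $\alpha_r$ kills $Z$.

\begin{defn}
The \emph{endoscopic loop group} of $(\cG,\chi)$ is
\[
\cH=(\cH^\circ\rtimes\widehat\Om_\chi)/Z .
\]
\end{defn}

This is a group of type (KM), with extended Weyl group $\tW_\chi$.

\subsection{Proof of Theorem \ref{t:endo}}

\emph{Step 1.} In $\cH$, choose the pinned lifts $(\beta,m_{\pi(\beta)})$ of the elements $\beta\in\Om_\chi$. Their $2$-cocycle is the pullback of $z$, and we lift it by $\hat z^{\mathrm{un}}$. With these choices, the cocycle \eqref{e:c} for $(\cH,1)$ is $c^{\mathrm{un}}$.

Apply Theorem \ref{t:main} to $(\cH,1)$ and to $(\cG,\chi)$. Under $R_1\cong R$, the two categories of lattices coincide. By \eqref{e:factor}, their associators differ by $\bar c$. This proves the first assertion.

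\emph{Step 2.} If $\bar c$ is the coboundary of a $2$-cochain on $\Om_\chi$, we rescale the monoidal structure of the identity functor by this cochain. This shows (1)$\Rightarrow$(2). The implication (2)$\Rightarrow$(3) is trivial.

In (3), $\cH'$ may be any group ind-scheme with a subgroup $I'=A'\ltimes I'^+$, a torus times a pro-unipotent group, such that $\cH'/I'$ is of ind-finite type. The trivial action of $\cH'$ on a point makes $D(BI'^+)=\Mod_E$ a module over $D(I'^+\backslash\cH'/I'^+)$. The unit of $\cM_1(\cH')$ acts as the identity, because sheaves on a point are $A'$-equivariant. This shows (3)$\Rightarrow$(4).

\emph{Step 3.} Assume (4), and extend scalars to get a monoidal functor $\Phi:\cM_\chi\to\Mod_\fe$. On endomorphisms of the unit it is an $E$-algebra map $R\to\fe$, so it is the residue map. The invertible objects $1_\chi\bR_\beta$, for $\beta\in\Om_\chi$, go to shifted lines. Choose a basis of each line. The isomorphisms $\bR_\beta\otimes\bR_{\beta'}\cong\bR_{\beta\beta'}$ then become scalars $b(\beta,\beta')\in\fe^\times$. Since $\Phi$ respects associators, the coboundary of $b$ is $\bar c^{\pm1}$. This shows (4)$\Rightarrow$(1).

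\emph{Step 4.} Theorem \ref{t:main} for the group $\cH^\circ\rtimes\Om_\chi$ shows that $\cS_\chi^1\simeq\cM_1(\cH^\circ\rtimes\Om_\chi)$. So \eqref{e:untwisted} implies (3). If $\fe$ has characteristic zero, then (1) implies \eqref{e:untwisted} by Theorem \ref{t:main}. \qed

\section{Computing the obstruction}

\subsection{Cyclic subgroups}
Let $\cL$ be the Kummer sheaf on $\mathbb G_m$ attached to an injection $\iota:\mu_n(k)\to\fe^\times$, with $n$ invertible in $k$.

\begin{lem}\label{l:cyclic}
Let $\chi=\lambda^*\cL$ with $\lambda\in X^*(A)$. Let $w\in\tW$ have order $d$, and suppose $w^{-1}\lambda-\lambda=n\theta$ with $\theta\in X^*(A)$. Let $m\in M_\phi$ lift $\pi(w)$. Then $w\in\tW_\chi$, and the pullback of $o(\chi)$ to $\langle w\rangle$ is
\[
\iota\bigl(\theta(m^d)\bigr)^{\pm1}\in\mu_d(\fe)=H^3(\langle w\rangle,\fe^\times).
\]
\end{lem}

\begin{proof}
Use the periodic resolution for $\langle w\rangle$. The pullback of $[M_\phi]$ is represented by the $w$-invariant element $y=m^d\in Z$. The connecting map sends it to $w(\bar y)/\bar y$, for any lift $\bar y\in Z_\chi$.

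The group $A_\chi$ is the pushout, along $\iota^{\pm1}$, of
\[
\{(a,x)\in A(k)\times k^\times:\ \lambda(a)=x^n\}.
\]
On this group $w$ acts by $(a,x)\mapsto(w(a),x\theta(a))$. So the ratio is $\iota(\theta(y))^{\pm1}$.
\end{proof}

\subsection{Split groups}

\begin{proof}[Proof of Theorem \ref{t:split}]
We use two results of Li \cite[Theorem B]{Li2}.
\begin{itemize}
\item If $G$ has no special factor, then \eqref{e:Mphi} splits for $LG$.
\item If $\operatorname{char}k\ne2$ and $G_i$ is special, then \eqref{e:Mphi} does not split for the loop group of $(SL_2\times G_i)/\mu_2$.
\end{itemize}
In Steps 1 and 2, the groups $M_\phi$ and $Z=Z(G)(k)$ refer to $LG$. We realize $M_\phi$ by monomial elements of $G(k[t,t^{-1}])$.

\emph{Step 1.} Let $G_i$ run over the simple factors of the simply connected cover. For the adjoint group of $G_i$, the stabilizer of a pinning is $F_i=\pi_1(G_i^{\mathrm{ad}})$. Its preimage in $G_i(\overline K)$ is a central extension, with class $e_i\in H^2(F_i,Z(G_i)(k))$. This class does not depend on the pinning, since the adjoint torus and loop rotation permute the pinnings transitively.

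The preimage of $\Om\subset\prod F_i$ in $G(\overline K)$ is an extension of $\Om$ by $Z$ that contains $M_\phi$, so it equals $M_\phi$. Hence the class $e(G)$ of $M_\phi$ is obtained from $\sum e_i$ by pulling back to $\Om$ and pushing out to $Z$.

Replace each special factor by $SL_2$, which has the same centre. We get a group $G'$ with the same $\Om$ and $Z$, and $e(G')=0$ by Li's first result. If $\operatorname{char}k=2$, the special factors contribute nothing, so (2) and (3) both hold.

Otherwise, compare $(SL_2\times G_i)/\mu_2$ with $(SL_2\times SL_2)/\mu_2$. Li's two results show that $e_i$ differs from the class for $SL_2$ by the nonzero element of $H^2(\ZZ/2,\mu_2)$. Therefore $e(G)=e(G)-e(G')$ is represented by the symmetric cocycle
\[
(\om,\om')\mapsto\prod_{i\ \mathrm{special}}\zeta_i^{\,\om_i\om'_i},
\]
where $\om_i\in\ZZ/2$ is the component of $\om$ in $F_i$.

\emph{Step 2.} It follows that $M_\phi$ is commutative. So it splits if and only if every $\om$ of prime power order $d$ has a lift $m$ with $m^d\in Z^d$. By the formula for the cocycle, this is automatic if $d$ is odd or divisible by $4$. For $d=2$ we have $m^2\equiv\prod\zeta_i^{\om_i}$ modulo $Z^2$. This proves (2)$\Leftrightarrow$(3).

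\emph{Step 3.} Assume (2). Then for $\cG$ we can choose $z$ with values in $C(k)$. The preimage of $C(k)$ in $A_\chi$ is a commutative extension of $C(k)$ by the divisible group $\fe^\times$, so it splits. The group $\tW_\chi$ acts trivially on it, since $C$ is central and connected. Hence $z$ lifts to a cocycle, and $o(\chi)=0$. This proves (2)$\Rightarrow$(1).

\emph{Step 4.} Assume that (3) fails for $\om$, so that $\operatorname{char}k\neq2$. Let $m$ be a pinned lift of $\om$ to $LG$. There is a character of order two of $Z(G)$ that sends $m^2$ to $-1$. Represent it by a weight $\lambda$, and represent $\om$ by a coweight $\mu$, each dominant and minuscule or zero in every factor.

Such representatives are unique, and both classes have order two. Hence $w_0\lambda=-\lambda$ and $w_0\mu=-\mu$, where $w_0$ is the longest element of the finite Weyl group. So $w=t^\mu w_0$ is an involution with $\pi(w)=\om$. View $\lambda$ as a character of $A$ trivial on $C$. Then $w^{-1}\lambda-\lambda=-2\lambda$. By Lemma \ref{l:cyclic} with $n=d=2$, the quadratic sheaf $\chi=\lambda^*\cL$ has $o(\chi)\ne0$. This proves (1)$\Rightarrow$(3) and the last assertion.
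\end{proof}

\subsection{Ramified groups}
We end with two examples. Both groups are tamely ramified, so they lie within the setting of \cite{DLYZ}.

\begin{exmp}\label{x:NT}
Assume $\operatorname{char}k\ne2$, and let $i\in k$ be a square root of $-1$. Let $\sigma$ generate the Galois group of $K(t^{1/4})/K$. Let $T_0$ be the form of $\mathbb G_m^2$ on which $\sigma$ acts by $(y_1,y_2)\mapsto(y_2^{-1},y_1)$. Put $G=(SL_2\times T_0)/\mu_2$, with $\mu_2$ generated by $(-1,(-1,-1))$.

For $LG$, the torus $A$ is the diagonal torus of $SL_2$, and $\Om\cong\ZZ[\sqrt{-1}]/(1-\sqrt{-1})=\ZZ/2$. Consider
\[
m=\left(\begin{pmatrix}0&it^{-1/2}\\ it^{1/2}&0\end{pmatrix},\ (1,-1)\right).
\]
The automorphism $\sigma$ multiplies both components by $-1$, so $m\in G(K)$. The element $m$ commutes with $\left(\begin{smallmatrix}0&1\\t&0\end{smallmatrix}\right)$ and exchanges the two simple roots, so it is a pinned lift of the generator $\om$ of $\Om$. It inverts $A$, and $m^2=-1\in A$. Thus $M$ is the normalizer of a maximal torus in $SL_2(k)$.

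\emph{(a)} Let $\operatorname{char}\fe\ne2$, and let $\chi$ be the quadratic sheaf on $A$, pulled back to any central extension. Lemma \ref{l:cyclic} with $w=\om$ shows that $o(\chi)\neq0$. This can be seen directly. The associator of the invertible tilting sheaf $\delta_\chi\star\Delta_m$ is computed on the closed strata, which form the disconnected group $M$, and it reduces to $-1$. The associator of an invertible Soergel bimodule on the right side of \eqref{e:untwisted} is trivial.

\emph{(b)} Let $E$ be a field of characteristic two, let $\cG=LG$, and let $\chi=1$. A compatible system of $2$-power roots of $-1$ gives a lift $\hat y\in\widehat Z$ of $m^2$. The element $x=\om(\hat y)/\hat y=\hat y^{-2}$ is the monodromy along a generator of $\ZZ_2(1)$. So $R=E[\![x-1]\!]$ and $\om(x)=x^{-1}$.

The class of $c$ in $H^3(\Om,R^\times)$ is represented by $x$. Every coboundary $\om(v)/v$ is congruent to $1$ modulo $(x-1)^2$, so this class is nonzero. On the other hand, $H^3(\ZZ/2,E^\times)=0$. Hence $\cT_\chi$ is not equivalent to $\SBim_\chi^b$ for any cocycle $b$ with values in $E^\times$. In characteristic two it is therefore not enough to modify the Bott--Samelson bimodules.
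\end{exmp}

\begin{exmp}\label{x:order}
Let $n$ be invertible in $k$, and suppose $\fe$ contains a primitive $n$-th root of unity. Let $T_0$ be the norm one torus of $K(t^{1/n^2})/K$, and put $G=(SL_n\times T_0)/\mu_n$, with $\mu_n$ embedded diagonally. For $LG$, the torus $A$ is the diagonal torus of $SL_n$, and $Z=\mu_n(k)$.

A generator $m$ of $\mu_{n^2}(k)\subset T_0(K)$ is central, so it lies in $M_\phi$, and $m^n$ generates $Z$. Let $\varepsilon_1,\dots,\varepsilon_n$ be the standard characters of $A$, and put $\lambda=\sum_j(j-1)\varepsilon_j$. Let $v$ be the $n$-cycle with $v^{-1}\varepsilon_j=\varepsilon_{j-1}$. Then $w=v\,\pi(m)$ has order $n$, and $w^{-1}\lambda-\lambda=-n\varepsilon_n$.

The character $\varepsilon_n$ is faithful on $Z$. By Lemma \ref{l:cyclic}, the pullback of $o(\lambda^*\cL)$ to $\langle w\rangle$ has order exactly $n$.
\end{exmp}

\end{document}
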